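# $p$-Laplacian Regularization in Semi-Supervised Learning down to the Percolation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study graph $p$-Laplacian regression with finitely many labels on a random geometric graph with $n$ vertices and length scale $\varepsilon_n$. For $p>d\ge2$ and compactly supported kernels, we prove that it is consistent in probability if and only if $n^{-1/d}\ll\varepsilon_n\ll n^{-1/p}$. In particular, the graph need not be connected. We also find the limit at both ends of this range. At the upper end the constraints relax to an explicit penalty. At the lower end, on every supercritical graph of bounded mean degree, the minimizers converge locally uniformly on the macroscopic components to the solution of a homogenized problem which retains a random subset of the labels.

## 1 Introduction

In graph-based semi-supervised learning, labels $y_1,\dots,y_N$ given at points $x_1,\dots,x_N$ are extended to a large unlabeled sample $x_{N+1},\dots,x_n$, drawn from a density $\rho$ on $\Omega\subset\mathbb R^d$. We consider the extension which minimizes
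$$\mathcal E_n(f)=\frac1{n^2\varepsilon^p}\sum_{i,j=1}^n\eta_\varepsilon(x_i-x_j)\,|f(x_i)-f(x_j)|^p\quad\text{subject to } f(x_i)=y_i,\ i\le N.\tag{1.1}$$
Here $\eta$ is a radial kernel, $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$ and $\varepsilon=\varepsilon_n\to0$. For $p>d$ one hopes to recover the minimizer $f^\dagger$ of $\int_\Omega|\nabla f|^p\rho^2$ under the same constraints.

Slepčev and Thorpe [ST, Theorem 2.1] proved that this happens if $n\varepsilon^p\to0$, and that all limit points are constant if $n\varepsilon^p\to\infty$. They assume $n\varepsilon^d\gg\log n$, and more when $d\le2$. Their experiments, however, favor very sparse graphs, and they suggest stochastic homogenization as a way to understand this [ST, Remark 6.1].

We extend their theorem to all scalings above the percolation threshold, including the critical scaling which it leaves out. For $p>d\ge2$ the limits are as follows.

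| Scaling | Limit of the minimizers |
|---|---|
| $n\varepsilon^d\to\lambda<\infty$, supercritical | minimizer of $\int\sigma(\lambda\rho)\rho^2\lvert\nabla f\rvert^p$ with a random subset of the constraints |
| $n^{-1/d}\ll\varepsilon\ll n^{-1/p}$ | $f^\dagger$ |
| $n\varepsilon^p\to\kappa\in(0,\infty)$ | minimizer of a penalized functional |
| $n\varepsilon^p\to\infty$ | the constant $c$ minimizing $\sum_i\rho(x_i)\lvert y_i-c\rvert^p$ |

Below the connectivity threshold the sample has gaps wider than $\varepsilon$, so the transportation maps of [ST] cannot be used. We replace them by a coarse-grained interpolant whose gradient is controlled in $L^q$ for every $q<p$. This loss of integrability is harmless, since $q$ can still exceed $d$. When the mean degree is bounded, the sharp lower bound on the energy comes from testing against a stationary divergence-free flux. A maximum principle then carries uniform convergence into the poorly connected parts of the graph.

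Section 2 states the results and Section 3 collects the tools we quote. The proofs are in Section 4. Section 5 treats graphs which percolate in only part of $\Omega$.

### 1.1 Discussion of Related Works

Laplacian regularization was introduced in [ZGL]. Its degeneracy with few labels was observed in [NSZ], and exponents $p>d$ were advocated in [ECRWJ]. The analysis of [ST] builds on [GS]. For related functionals, the extra logarithmic factor in dimension two was removed in [CCS]. Mercer and van Gennip [MvG] extend the compactness results of [ST] to $\varepsilon$ comparable to the $\infty$-transportation distance, and up to the boundary. Their graphs are still connected. Compactness for $p$-energies on Poisson clouds at intermediate ranges is studied in [Ca]. That vertex degrees govern the degenerate regime is known for $p$-resistances [AvL] and was argued for $p=2$ in [CCTS].

For $p=2$, homogenization on Poisson clouds of bounded mean degree is due to Braides and Caroccia [BC] in the plane and to Faggionato [F] in all dimensions. Armstrong and Venkatraman [AV] obtained optimal rates. These works do not cover point constraints, which require $p>d$.

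Several of our tools come from this literature. The coarse graining follows ideas of [AP, MP, AD]. The cell formula and the use of divergence-free test fields are classical [JKO]. Truncation is a standard device for degenerate scalar energies; see [NSS]. The estimate (4.5) is a version of [ST, Lemma 4.1].

## 2 Setting and Main Results

Let $p>1$ and $p'=p/(p-1)$. We assume the following.

- **(A1)** $\Omega\subset\mathbb R^d$ is a bounded, connected, open set with Lipschitz boundary.
- **(A2)** $\mu=\rho\,dx$ is a probability measure on $\Omega$, with $\rho$ continuous and $0<\inf\rho\le\sup\rho<\infty$.
- **(A3)** The distinct points $x_1,\dots,x_N\in\Omega$ and the labels $y_i\in\mathbb R$ are fixed, and $N\ge1$.
- **(A4)** The points $x_i$, $i>N$, are independent with law $\mu$.
- **(A5)** $\eta(h)=\eta(|h|)\ge0$ is nonincreasing in $|h|$, positive and continuous at $0$, and $\sigma_\eta:=\int\eta(h)|h\cdot e_1|^p\,dh<\infty$.
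- **(A6)** $\varepsilon\to0$, $\lambda_n:=n\varepsilon^d\to\lambda\in(0,\infty]$ and $n\varepsilon^p\to\kappa\in[0,\infty]$. If $d=1$, then $\lambda_n/\log n\to\infty$.

In any dimension, we call $\lambda_n/\log n\to\infty$ the *dense case*.

Write $\Omega_n=\{x_1,\dots,x_n\}$, $X_n=\{x_{N+1},\dots,x_n\}$ and $\mu_n=\frac1n\sum_i\delta_{x_i}$. Two vertices are adjacent if their weight is positive. Diameters and balls $B(x,s)$ refer to the maximum norm. Let $\mathcal C_n$ be the union of the components of diameter at least $\sqrt\varepsilon$, and put
$$A_n=\{i\le N:x_i\in\mathcal C_n\},\qquad \|g\|_n^p=\frac1n\sum_{x\in\mathcal C_n}|g(x)|^p .$$
By a *minimizer* we mean a solution of (1.1) with values in $[\min y_i,\max y_i]$. This restriction is automatic on components which contain a label.

Let $R=\sup\{s:\eta(s)>0\}\in(0,\infty]$, and let $\Pi_t$ be a Poisson process of intensity $t$ on $\mathbb R^d$. Join $x$ and $y$ when $\eta(x-y)>0$. Let $\theta(t)$ be the probability that the component of $0$ in $\Pi_t\cup\{0\}$ is unbounded, and let $t_c=\inf\{t:\theta(t)>0\}$. For $d\ge2$ we have $t_c=t_*R^{-d}$, where $t_*\in(0,\infty)$ is the threshold for range one.

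A function $\phi$ of a point configuration is *local* if it is bounded, measurable, and depends only on the points in some fixed ball. With $X=\Pi_t\cup\{0,h\}$, define
$$\Phi(t,\xi,\phi)=\int\eta(h)\,\mathbb E\,|\xi\cdot h+\phi(X-h)-\phi(X)|^p\,dh,\qquad\sigma(t)=\inf_{\phi\text{ local}}\Phi(t,e_1,\phi).\tag{2.1}$$
By homogeneity and rotation invariance, $\inf_\phi\Phi(t,\xi,\phi)=\sigma(t)|\xi|^p$. Clearly $\sigma\le\sigma_\eta$. We show below that $\sigma$ is nondecreasing and is positive on $(t_c,\infty)$. Set $\sigma(\infty)=\sigma_\eta$ and $\theta(\infty)=1$.

Let $U=\{x\in\Omega:\lambda\rho(x)>t_c\}$, with $U=\Omega$ if $\lambda=\infty$. The limiting energy is
$$\mathcal E_\infty(f)=\int_Ua\,|\nabla f|^p\,dx,\qquad a=\sigma(\lambda\rho)\rho^2 .$$

**Theorem 2.1 (Limit of the constrained model).** *Assume (A1)–(A6), and suppose that $\lambda=\infty$ or $\lambda\inf\rho>t_c$. Then $\mathbb E\mu_n(\mathcal C_n)\to\int\theta(\lambda\rho)\,d\mu$, and for every $A\subset\{1,\dots,N\}$,*
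$$\mathbb P(A_n=A)\to\prod_{i\in A}\theta(\lambda\rho(x_i))\prod_{i\notin A}\big(1-\theta(\lambda\rho(x_i))\big).\tag{2.2}$$
*The following limits hold in probability, uniformly over all minimizers $f_n$. In the dense case they hold almost surely, and so do $\mu_n(\mathcal C_n)\to1$ and $A_n=\{1,\dots,N\}$ for large $n$.*

*(i) Let $\kappa=0$, which forces $p>d$. For $A\ne\emptyset$, let $f^A$ minimize $\mathcal E_\infty$ in $W^{1,p}(\Omega)$ subject to $f(x_i)=y_i$ for $i\in A$. On the event $A_n\neq\emptyset$ we have $\|f_n-f^{A_n}\|_n\to0$. If $R<\infty$, or in the dense case, we also have on this event*
$$\max_{\mathcal C_n\cap\Omega'}|f_n-f^{A_n}|\to0\quad\text{for every }\Omega'\subset\subset\Omega .$$

*(ii) Let $0<\kappa<\infty$ and $p>d$, which forces $\lambda=\infty$. Then $\|f_n-f\|_n\to0$, where $f$ is the unique minimizer in $W^{1,p}(\Omega)$ of*
$$\mathcal S_\kappa(f)=\sigma_\eta\int_\Omega|\nabla f|^p\rho^2\,dx+\frac{2\|\eta\|_{L^1(\mathbb R^d)}}{\kappa}\sum_{i=1}^N\rho(x_i)|f(x_i)-y_i|^p .$$

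*(iii) Let $\kappa=\infty$ or $p\le d$. Then $\inf_{c\in\mathbb R}\|f_n-c\|_n\to0$. Suppose also that $\lambda=\infty$ and, if $p=d$, that $\lambda_n\gg|\log\varepsilon|^{d-1}$. Then $\|f_n-c_*\|_n\to0$, where $c_*$ minimizes $\sum_i\rho(x_i)|y_i-c|^p$.*

When $\lambda=\infty$, the norm $\|\cdot\|_n$ may be replaced by that of $L^p(\mu_n)$, which gives convergence in the $TL^p$ metric of [GS]. The hypotheses of [ST, Theorem 2.1] imply the dense case, so that theorem is contained in this one.

**Corollary 2.2 (Sharp range of consistency).** *Assume (A1)–(A5), $p>d\ge2$, $R<\infty$ and $\varepsilon_n\to0$. Suppose the labels are not all equal. Then $\|f_n-f^\dagger\|_{L^p(\mu_n)}\to0$ in probability, uniformly over minimizers, if and only if*
$$n^{-1/d}\ll\varepsilon_n\ll n^{-1/p}.$$

*Remark 2.3.* Almost sure convergence fails in part of this range. If $\lambda_n=k$ is constant, all labeled points are isolated with probability bounded below. By the Hewitt–Savage law, this almost surely happens infinitely often. Choose consecutive blocks of indices, with $\lambda_n=k$ on the $k$th block, so long that it happens in that block with probability at least $1-2^{-k}$. Then $\lambda_n\to\infty$, as slowly as we like, and almost surely the labels are isolated infinitely often.

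*Remark 2.4.* If $\rho$ is constant, as in the experiments of [ST], then $a$ is constant. On any supercritical graph the limit is then exactly $f^\dagger$, provided all labeled points lie in $\mathcal C_n$. This accounts qualitatively for the accuracy of sparse graphs. We prove no rates, and we do not identify the constant in the remaining cases of (iii).

## 3 Background Material

### 3.1 Percolation

In this subsection $d\ge2$.

**Theorem 3.1** ([PP]; see also [P, Chapter 10]). *Let $t>t_*r^{-d}$ and $0<\delta<1/2$. Join points of $\Pi_t\cap[0,s]^d$ at Euclidean distance at most $r$. With probability tending to one as $s\to\infty$, exactly one component has diameter at least $\delta s$, and its diameter is at least $s/2$.*

Distinct sites $z,z'\in\mathbb Z^d$ are *$\ast$-adjacent* if $|z-z'|_\infty=1$. Without the prefix $\ast$, paths and connectedness in $\mathbb Z^d$ refer to nearest neighbors.

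**Theorem 3.2** ([K]; see [T]). *Let $B\subset\mathbb Z^d$ be finite and $\ast$-connected. The sites which are $\ast$-adjacent to $B$ and are joined to infinity in $\mathbb Z^d\setminus B$ form a connected set.*

### 3.2 Poisson Processes

We use the Mecke formula and the following standard facts [LP, P].

- **(P1)** If $\lambda<\infty$ and $x^n\to x\in\Omega$, then $(X_n-x^n)/\varepsilon$ converges to $\Pi_{\lambda\rho(x)}$ in total variation on bounded sets. The limits at distinct points $x$ are independent.
- **(P2)** Suppose an event depends only on the points in a set of $\mu$-measure at most $1/2$. Its probability for $X_n$ is at most $C$ times its probability for the Poisson process of intensity $(n-N)\rho$. This follows by conditioning on the total number of points and using Stirling's formula.
- **(P3)** Let $b(x)$, $x\in\Pi_t$, be marks determined by $\Pi_t$ and covariant under a lattice of translations. Suppose their sum over a period cell is absolutely integrable, with mean $\bar b$ per unit volume. Then almost surely $L^{-d}\sum_xb(x)\varphi(x/L)\to\bar b\int\varphi$ as $L\to\infty$, for all $\varphi\in C_c(\mathbb R^d)$ and all indicators of cubes. The same ergodic theorem holds for marks on the lattice sites.

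### 3.3 Reduction to Deterministic Sequences

Call random variables $Y_{n,K}\ge0$, nonincreasing in $K\in\mathbb N$, a *negligible array* if $\lim_K\limsup_n\mathbb P(Y_{n,K}>\delta)=0$ for all $\delta>0$. This covers sequences which tend to zero in probability. It also covers tight sequences $T_n$, through $Y_{n,K}=\mathbf 1\{T_n>K\}$.

Given countably many negligible arrays $Y^m$, call a sequence of outcomes $(\omega_n)$ *regular* if $\lim_K\limsup_nY^m_{n,K}(\omega_n)=0$ for every $m$.

**Lemma 3.3.** *If $Z_n(\omega_n)\to0$ along every regular sequence, then $Z_n\to0$ in probability.*

*Proof.* Fix $\delta\in(0,1)$. For $m,j\ge1$ choose $K_{m,j}$ and $n_{m,j}$ such that $\mathbb P(Y^m_{n,K_{m,j}}>1/j)\le\delta2^{-m-j}$ for $n\ge n_{m,j}$. Let $\mathcal A_n$ be the complement of the union of these events over the pairs with $n_{m,j}\le n$. Then $\mathbb P(\mathcal A_n)\ge1-\delta$. Every sequence $\omega_n\in\mathcal A_n$ is regular, so $\sup_{\mathcal A_n}|Z_n|\to0$. ∎

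Our arrays are those shown to be negligible in Section 4, with sets, test functions and parameters taken from countable families. In the dense case we check that the corresponding statements hold almost surely. Almost every constant sequence $\omega_n=\omega$ is then regular.

## 4 Regularity and Asymptotics of the Discrete Functionals

Assume (A1)–(A6) and fix an open set $V\subset\subset U$. Constants may depend on $V$. The letter $V'$ denotes an open set with $V'\subset\subset V$, and $n$ is large. We write $\mathcal E_n(f;B)$ for the sum in (1.1) restricted to pairs of vertices in $B$.

We begin on the lattice, with $d\ge2$. Suppose some sites of $\mathbb Z^d$ are *bad* and the others *good*. The *hull* $\hat B$ of a finite $\ast$-component $B$ of bad sites is the union of $B$ and the finite components of its complement. Let $\partial H$ denote the set of sites outside $H$ which are $\ast$-adjacent to $H$.

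**Lemma 4.1 (holes).** *There is $\delta_0(d)>0$ with the following property. Suppose that, for all $k$, any $k$ given sites are all bad with probability at most $C_0\delta_0^k$. Then almost surely every bad site and every hull lies in a maximal hull, called a hole. Let $\mathcal G$ be the set of sites in no hole.*

*(a) For every hole $H$, the set $\partial H$ is connected and contained in $\mathcal G$.*

*(b) Let $D_z$ be one plus the largest diameter of a hole $H$ with $z\in H\cup\partial H$, and $D_z=1$ if there is none. Then $\mathbb P(D_z\ge k)\le Ce^{-k}$.*

*Proof.* At most $C_d^k$ $\ast$-connected sets of size $k$ contain a given site, and $\hat B$ lies in the bounding box of $B$. So for small $\delta_0$ all bad components are finite, and a given site lies in the hull of one of size at least $k$ with probability at most $Ce^{-k}$. This gives (b) and the existence of maximal hulls.

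Let $v\in\partial\hat B$ be $\ast$-adjacent to $w\in\hat B$. A shortest path from $w$ to $v$ meets $B$, so $v$ is $\ast$-adjacent to $B$. Hence $\partial\hat B$ consists of good sites, and it is connected by Theorem 3.2. If it meets a hull $\hat B'$, it therefore lies in a finite component of $\mathbb Z^d\setminus B'$. Every path from $\hat B$ to infinity then meets $B'$, so $\hat B\subsetneq\hat B'$. This proves (a). ∎

Thus the holes are the $\ast$-components of $\mathbb Z^d\setminus\mathcal G$. Any lattice path between two sites of $\mathcal G$ can be *rerouted* within $\mathcal G$, along the boundaries of the holes it meets.

We now define the good sites. If $\lambda<\infty$, fix a compact interval $I\subset(t_c,\infty)$ containing $\lambda\rho(\overline V)$. Put $r=R$ if $R<\infty$. Otherwise take a finite $r>0$, with $t_*r^{-d}<\min I$ if $\lambda<\infty$. An *$r$-path* is a path of the graph in $X_n$ whose steps have length at most $r\varepsilon$. For $\ell\ge2r$, let $Q_z$ be the half-open cube with side $\ell\varepsilon$ and center $c_z=\ell\varepsilon z$, and let $kQ_z$ be its concentric dilate.

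*Case $\lambda<\infty$.* An $r$-path is *long* if its diameter is at least $\ell\varepsilon/2$. The cube $Q_z$ is *well connected* if it contains a long path and any two long paths in $5Q_z$ are joined by an $r$-path in $7Q_z$. The site $z$ is good if:

- $Q_z$ is well connected;
- $X_n\cap7Q_z$ has at most $K_0$ points;
- $\eta((x-y)/\varepsilon)\ge1/K_0$ for all such points with $|x-y|\le r\varepsilon$.

Let $S_z$ be the set of points of $Q_z$ which lie on a long path in $3Q_z$.

*Case $\lambda=\infty$.* Divide each cube into a fixed number of congruent cells, so small that $\eta((x-y)/\varepsilon)\ge c>0$ for $x,y$ in equal or touching cells. The site $z$ is good if every cell $P\subset3Q_z$ contains between $n\mu(P)/2$ and $2n\mu(P)$ points of $X_n$. Let $S_z=X_n\cap Q_z$.

In both cases, sites with $7Q_z\not\subset V$ are declared good and are omitted from all sums. The points of $S_z$, for the remaining $z\in\mathcal G$, are the *core points*. We have:

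**(S)** *An $r$-path in $V'$ of diameter at least $\ell\varepsilon$, which is not covered by the cubes of a single hole, contains a core point.*

Indeed, consecutive vertices lie in equal or $\ast$-adjacent cubes, so some vertex $x$ lies in $Q_z$ with $z\in\mathcal G$. If $\lambda<\infty$, follow the path from $x$ until it reaches distance $\ell\varepsilon/2$. This gives a long path in $3Q_z$.

For $t\in I$ the same definitions apply to $\Pi_t$, with $\varepsilon=1$ and $V=\mathbb R^d$. We call this the *Poisson setting*. There $\mathcal C_n$ is replaced by the union of the unbounded components, and $\mathcal E_n$ by
$$\mathcal D(u;B)=\sum_{x,y\in\Pi_t\cap B}\eta(x-y)|u(x)-u(y)|^p .$$

**Lemma 4.2 (good cubes).** *For $d\ge2$ one can choose $\ell$ and $K_0$ so that Lemma 4.1 applies uniformly for large $n$, and also in the Poisson setting. If $\lambda=\infty$, then $\sup_z\mathbb P(z\notin\mathcal G)\to0$. In the dense case, including $d=1$, almost surely no site is bad for large $n$, so that $\mathcal G=\mathbb Z^d$ and $D_z=1$.*

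*Proof.* Among any $k$ sites with $7Q_z\subset V$, one can select $\lfloor k/(2\cdot7^d)\rfloor$ whose cubes $7Q_z$ are disjoint and have total $\mu$-measure at most $1/2$. By (P2) and independence, it suffices that each site is bad with probability at most $\delta_1=\delta_0^{2\cdot7^d}$ for the corresponding Poisson process.

If $\lambda=\infty$, Chernoff's inequality bounds this probability by $Ce^{-c\lambda_n}$. The other claims for this case follow from Lemma 4.1(b) and the Borel–Cantelli lemma.

Let $\lambda<\infty$. We claim that a cube $Q$ of side $\ell$ is well connected for $\Pi_t$ with probability tending to one as $\ell\to\infty$, uniformly in $t\in I$. Fix $t_0\in I$. By Theorem 3.1, at some scale $\ell_0$ the failure probability is less than $\delta_1$ for $t=t_0$, and hence for $t$ near $t_0$. Apply Lemma 4.1 to the $\ell_0$-grid, with good meaning well connected. With probability tending to one, uniformly for these $t$, we have $D_w\le\sqrt\ell$ for all sites in $7Q$.

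On this event, every long path in $5Q$ contains a core point of the $\ell_0$-grid, by (S). Rerouting joins any two of these points within $7Q$. Rerouting a lattice line through the center of $Q$ produces a long path in $Q$. The claim follows by compactness of $I$.

Now choose first $\ell$ and then $K_0$ so that a site is bad with probability at most $\delta_1/2$ for all $t\in I$. Since $\rho$ is uniformly continuous on $V$, the bound $\delta_1$ holds for the intensity $(n-N)\rho$ when $n$ is large. ∎

In particular, with probability tending to one,
$$\text{all holes have diameter at most }|\log\varepsilon|^2 .\tag{4.1}$$

Given $f$, let $m_z$ be its mean over $S_z$ for $z\in\mathcal G$. For $z$ in a hole $H$, put $m_z=m_w$, where $w$ is the lexicographically first site of $\partial H$. Let $\bar f$ be the piecewise multilinear function with $\bar f(c_z)=m_z$. Under (4.1) it is defined on $V'$.

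Put $e_z=\varepsilon^{-d}\mathcal E_n(f;X_n\cap7Q_z)$, so that $\varepsilon^d\sum_ze_z\le C\mathcal E_n(f;X_n)$. The corners of the interpolation cell containing a point $x$ meet at most one hole $H$. Let $W(x)=\partial H$ if they do, and otherwise let $W(x)$ be the set of corners. Then $|x-c_w|\le C\varepsilon D_w$ for $w\in W(x)$.

**Lemma 4.3 (coarse-grained regularity).** *For $z,z'\in\mathcal G$ with $|z-z'|_\infty\le1$, for $x\in V'$, and for $1\le q<p$,*
$$|m_z-m_{z'}|^p+\frac1{\#S_z}\sum_{y\in S_z}|f(y)-m_z|^p\le C\varepsilon^pe_z,\tag{4.2}$$
$$|\nabla\bar f(x)|\le C\sum_{w\in W(x)}e_w^{1/p},\tag{4.3}$$
$$\|\nabla\bar f\|_{L^q(V')}\le C\Big(\varepsilon^d\sum_wD_w^{dpq/(p-q)}\Big)^{\frac1q-\frac1p}\mathcal E_n(f;X_n)^{1/p},\tag{4.4}$$
$$\max_{S_z}|f-m_z|^p\le Cn\varepsilon^p\mathcal E_n(f).\tag{4.5}$$

*Proof.* If $\lambda<\infty$, any two points of $S_z\cup S_{z'}$ are joined in $7Q_z$ by at most $K_0$ edges with $\eta\ge1/K_0$. This gives (4.2). If $\lambda=\infty$, the mean of $|f(x)-f(y)|^p$ over pairs from two equal or touching cells of $3Q_z$ is at most $C\varepsilon^pe_z$. Chaining cells gives (4.2). Since $\#S_z\le C\lambda_n$, we also get (4.5).

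Summing (4.2) along paths in the connected set $W(x)$ gives (4.3). A hole of diameter $D-1$ has at most $CD^d$ boundary sites and touches at most $CD^d$ interpolation cells. Each site borders at most $3^d$ holes. Hence
$$\int_{V'}|\nabla\bar f|^q\le C\varepsilon^d\sum_wD_w^{dq}e_w^{q/p},$$
and Hölder's inequality gives (4.4). ∎

The expression in parentheses in (4.4) has bounded expectation, so it is bounded along regular sequences.

When $\lambda<\infty$ we must also compare $\bar f$ with $f$ away from the core. Call a vertex $x$ *$K$-anchored* if, for some $s\in[1,K]$, the ball $B(x,2s\varepsilon)$ contains at most $K$ vertices and
$$|f(x)-\bar f(y)|^p\le K\varepsilon^{p-d}\mathcal E_n(f;B(x,s\varepsilon))\quad\text{for all }f\text{ and all }y\in B(x,\varepsilon).$$
No point lies in more than $K$ of these balls $B(x,s\varepsilon)$, as one sees by considering the largest of them. Averaging over $y$ and using Hölder's inequality, we obtain for continuous $g$
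$$\varepsilon^d\sum_{\substack{x\in V'\\ K\text{-anchored}}}|f(x)-g(x)|\le C_K\Big(\varepsilon\,\mathcal E_n(f)^{1/p}+\|\bar f-g\|_{L^1(V'+B(0,\varepsilon))}+o(1)\Big).\tag{4.6}$$

**Lemma 4.4 (anchoring).** *Let $\lambda<\infty$. Let $T_z$ be the least $K$ for which all vertices of $\mathcal C_n\cap Q_z$, labeled or not, are $K$-anchored. Then*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{c_z\in V'}\mathbb P(T_z>K)=0 .$$
*The array $\mu_n(\{x\in\mathcal C_n\cap V':x\text{ is not }K\text{-anchored}\})$ is negligible. In the Poisson setting, $T_z<\infty$ almost surely.*

*Proof.* Fix a large $s$. With probability at least $1-Cs^de^{-\sqrt s}$,
$$D_w\le\sqrt s\quad\text{whenever }c_w\in B(c_z,2s\varepsilon).\tag{4.7}$$
Assume this. Let $x\in Q_z$ be a vertex from which some path of the graph leaves $B(x,s\varepsilon/2)$. Every $x\in\mathcal C_n\cap Q_z$ has this property.

We claim that $x$ is joined to a core point within this ball. If $R=\infty$, any core point in the ball is adjacent to $x$. If $R<\infty$, take the path to be self-avoiding and stop it before its exit. It visits at most one labeled point, so it contains an $r$-path of diameter at least $s\varepsilon/5$. The claim now follows from (S).

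By (P1), the number of vertices in $B(c_z,3s\varepsilon)$ is tight. So is the reciprocal of the smallest positive value of $\eta((x'-x'')/\varepsilon)$ among them. Sum the increments of $f$ along the path to the core point, and then use (4.2) and (4.3). This proves the anchoring inequality with a tight constant. Letting $s\to\infty$ gives the claims about $T_z$.

The number of points in $Q_z$ has bounded second moment. The claim about the array therefore follows from the Cauchy–Schwarz inequality. ∎

**Lemma 4.5 (macroscopic components).** *Formula (2.2) holds if $\lambda=\infty$ or if $\lambda\rho(x_i)\ne t_c$ for all $i\le N$. If $U=\Omega$, the other assertions about $\mathcal C_n$ and $A_n$ in Theorem 2.1 hold as well.*

*Proof.* Take $V$ to contain the labeled points which lie in $U$. Under (4.1), rerouting a lattice line shows that all core points in $V'$ belong to $\mathcal C_n$. If $\lambda=\infty$, every vertex in a cube of $\mathcal G$ is a core point or is adjacent to one. Lemma 4.2 then gives the claims, on letting $V'$ and $V$ increase to $\Omega$. The case $R=\infty$ is trivial.

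Let $\lambda,R<\infty$. Under (4.1) and (4.7), the preceding proof shows that a vertex $x\in Q_z$ belongs to $\mathcal C_n$ if and only if a path from $x$ leaves $B(x,s\varepsilon/2)$. Apply (P1) to this local event, at the labeled points and at $x_{N+1}$, and let $s\to\infty$. At a labeled point with $\lambda\rho(x_i)<t_c$, only the trivial implication is needed. ∎

**Proposition 4.6 (compactness).** *Along a regular sequence, let $\max|f_n|$ and $\mathcal E_n(f_n)$ be bounded. Then a subsequence of $\bar f_n$ converges to some $f$, weakly in $W^{1,q}_{\rm loc}(V)$ for all $1<q<p$, and locally uniformly if $p>d$. If $f$ is continuous, then along this subsequence*
$$\frac1n\sum_{x\in\mathcal C_n\cap V'}|f_n(x)-f(x)|^p\to0 .$$

*Proof.* The first claim follows from (4.4) and the Rellich and Morrey embeddings. By boundedness, it suffices to prove the second with exponent $1$. For $\lambda<\infty$, use (4.6) and Lemma 4.4.

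For $\lambda=\infty$, the fraction of points in cubes outside $\mathcal G$ tends to zero in probability, by Lemma 4.2 and the Cauchy–Schwarz inequality. By (4.2), the core points contribute at most
$$C\varepsilon^d\sum_{z\in\mathcal G,\ Q_z\cap V'\ne\emptyset}\big(\varepsilon e_z^{1/p}+|\bar f_n(c_z)-f(c_z)|\big)+o(1).$$
This tends to zero, since $\bar f_n$ is piecewise multilinear and converges in $L^1_{\rm loc}$ to the continuous function $f$. ∎

We turn to the labels. For $f$ satisfying the constraints,
$$\mathcal E_n(f)=\mathcal E_n(f;X_n)+\frac1{n\varepsilon^p}\sum_{i=1}^NP_{n,i}(f)+o(n^{-2}),\qquad P_{n,i}(f)=\frac2n\sum_{x\in X_n}\eta_\varepsilon(x-x_i)|y_i-f(x)|^p.\tag{4.8}$$
The remainder comes from pairs of labeled points. It is $o(n^{-2})$ because (A5) implies $s^{p+d}\eta(s)\to0$ as $s\to\infty$. The sums
$$\frac1n\sum_{x\in X_n}\eta_\varepsilon(x-x_i)\big(1+|x-x_i|/\varepsilon\big)^p\tag{4.9}$$
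have bounded expectation. If $\lambda=\infty$, Bernstein's inequality gives, for each integer $K\ge0$,
$$\frac1n\sum_{x\in X_n,\ |x-x_i|\ge K\varepsilon}\eta_\varepsilon(x-x_i)\to\rho(x_i)\int_{|h|\ge K}\eta\tag{4.10}$$
in probability. The deviation probabilities for both sums are at most $2e^{-c\lambda_n}$. So in the dense case, almost surely (4.9) is bounded and (4.10) holds.

**Lemma 4.7 (cost of a label).** *Let $\lambda=\infty$ and $x_i\in V$. Along a regular sequence, suppose that $f_n$ is uniformly bounded, $\varepsilon^{p-d}\mathcal E_n(f_n;X_n)\to0$ and $\bar f_n(x_i)\to b$. Then $P_{n,i}(f_n)\to2\|\eta\|_{L^1}\rho(x_i)|y_i-b|^p$.*

*Proof.* By Lemma 4.2, all cubes within any fixed multiple of $\varepsilon$ from $x_i$ eventually belong to $\mathcal G$. So (4.2) gives
$$\frac1n\sum_{x\in X_n,\ |x-x_i|<K\varepsilon}\eta_\varepsilon(x-x_i)|f_n(x)-\bar f_n(x_i)|^p\le C_K\varepsilon^{p-d}\mathcal E_n(f_n;X_n)\to0 .$$
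Use (4.10) and let $K\to\infty$. ∎

**Lemma 4.8 (uniform convergence).** *Let $\kappa=0$. Along a regular sequence with $A_n=A$, let $f_n$ be minimizers with bounded energy. Suppose that $x_i\in V$ for $i\in A$ and that $\bar f_n\to f$ locally uniformly in $V$. Then $f(x_i)=y_i$ for $i\in A$. If $R<\infty$, or in the dense case, then $\max_{\mathcal C_n\cap V'}|f_n-f|\to0$.*

*Proof.* Let $i\in A$. If $\lambda<\infty$, Lemma 4.4 gives $|y_i-\bar f_n(x_i)|^p\le C\varepsilon^{p-d}\to0$. If $\lambda=\infty$, use Lemma 4.7 and $P_{n,i}(f_n)\le n\varepsilon^p\mathcal E_n(f_n)\to0$.

By (4.5), $f_n-f\to0$ locally uniformly on the core points. In the dense case there are no other unlabeled points to consider.

Let $R<\infty$, and let $x\in\mathcal C_n\cap V'$ be neither labeled nor a core point. Let $Z$ be its component in the subgraph of vertices which are neither labeled nor core points. By (S) and (4.1), $\operatorname{diam}Z\le C\varepsilon|\log\varepsilon|^2<\sqrt\varepsilon$. So $Z$ has outside neighbors, and each is a core point or some $x_i$ with $i\in A$.

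The value $f_n(x)$ lies between the extreme values of $f_n$ at these neighbors. Otherwise, truncating $f_n$ on $Z$ would strictly lower the energy. All these neighboring values equal $f(x)+o(1)$, uniformly in $x$. ∎

### 4.1 Asymptotics of the Energy via $\Gamma$-Convergence

We first study the cell problem (2.1). Let $\mathfrak m$ be the finite measure on pairs $(X,h)$ obtained by integrating the law of $X=\Pi_t\cup\{0,h\}$ against $\eta(h)\,dh$. By the Mecke formula, for $H\in L^1(\mathfrak m)$ the marks $\sum_{y\ne x}\eta(y-x)H(\Pi_t-x,y-x)$ have mean $t^2\int H\,d\mathfrak m$ per unit volume.

**Lemma 4.9 (stationary flux).** *For every $t>0$ and every unit vector $e$ there is $J\in L^{p'}(\mathfrak m)$ with*
$$\int|J|^{p'}d\mathfrak m=\sigma(t),\qquad\int Jh\,d\mathfrak m=\sigma(t)e .$$
*Almost surely, $J_{xy}=J(\Pi_t-x,y-x)$ is antisymmetric, vanishes on bounded components, and satisfies $\sum_y\eta(y-x)J_{xy}=0$ for all $x\in\Pi_t$. Moreover, $\sigma$ is nondecreasing, vanishes on $(0,t_c)$, and for $d\ge2$ is positive on $(t_c,\infty)$.*

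*Proof.* Write $\nabla\phi(X,h)=\phi(X-h)-\phi(X)$. Let $G$ be the element of least norm in the $L^p(\mathfrak m)$-closure of $\{e\cdot h+\nabla\phi:\phi\text{ local}\}$, and set $J=|G|^{p-2}G$. Then $\int J\nabla\phi\,d\mathfrak m=0$ for local $\phi$, and
$$\int|J|^{p'}d\mathfrak m=\int JG\,d\mathfrak m=\int J\,e\cdot h\,d\mathfrak m=\sigma(t).$$
Adding $\nabla\phi$ to $\xi\cdot h$ and using Hölder's inequality gives $|\int J\,\xi\cdot h\,d\mathfrak m|\le\sigma(t)|\xi|$ for all $\xi$. Hence $\int Jh\,d\mathfrak m=\sigma(t)e$.

The involution $(X,h)\mapsto(X-h,-h)$ preserves $\mathfrak m$. It changes the sign of $e\cdot h$ and of $\nabla\phi$, and hence of $J$. This gives antisymmetry, and also $\int J\phi(X)\,d\mathfrak m=-\frac12\int J\nabla\phi\,d\mathfrak m=0$. Since $\phi$ is arbitrary, the Mecke formula shows that $J$ is divergence free.

Let $R<\infty$. Let $\chi(X)$ indicate that the component of $0$ has diameter at most $k$, and let $b(X)$ be its barycenter on that event. Then $\mathfrak m$-almost everywhere
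$$\chi\,(e\cdot h+\nabla\phi)=\nabla\big(\chi(\phi-e\cdot b)\big).$$
So $(1-\chi)G$ is a competitor for $G$, and $\chi G=0$. Thus $J$ vanishes on bounded components. In particular $\sigma(t)=0$ for $t<t_c$.

For $s<t$, put $\tilde\phi(X)=\mathbb E\,\phi(X\cup\Pi_{t-s})$. Stationarity and Jensen's inequality give $\Phi(s,e,\tilde\phi)\le\Phi(t,e,\phi)$. So $\sigma$ is nondecreasing.

Finally, let $t>t_c$ and coarse-grain with $t\in I$. For $u(x)=e\cdot x+\phi(\Pi_t-x)$, the functions $\bar u(Ly)/L$ converge to $e\cdot y$ in $L^1_{\rm loc}$. The rescaled estimate (4.4) and (P3) give $1\le Ct^2\Phi(t,e,\phi)$, with $C$ independent of $\phi$. ∎

Let $\Lambda_L=(-L/2,L/2)^d$, and fix $\psi\in C_c^\infty(\Lambda_1)$ with $0\le\psi\le1$.

**Lemma 4.10 (cell inequality).** *Let $t\in I$ and $\delta>0$. Almost surely, for all large $L$ and all $u:\Pi_t\cap\Lambda_L\to\mathbb R$,*
$$t^2\sigma(t)\Big|\int\psi(y)\nabla\bar u(Ly)\,dy\Big|^p\le(1+\delta)L^{-d}\mathcal D(u;\Lambda_L).$$

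*Proof.* By homogeneity, it suffices to consider sequences $L\to\infty$ and $u_L$ with $\mathcal D(u_L;\Lambda_L)\le L^d$, and to show that along a subsequence the left side has a limit at most $1$.

Take a cube $O$ with $\operatorname{supp}\psi\subset O\subset\subset\Lambda_1$. For large $L$, all holes meeting $\Lambda_L$ have diameter at most $\sqrt L$. So $v_L(y)=\bar u_L(Ly)/L$ is defined on $O$. By (4.4) and (P3), after adding constants and passing to a subsequence, $v_L\rightharpoonup v$ in $W^{1,q}(O)$ for some $q>1$.

Fix $e$ in a countable dense set of unit vectors, and let $J$ be its flux. Let $\tau_M$ denote truncation to $[-M,M]$. Put $w_x=\tau_M(u_L(x)/L)$ in $\Lambda_L$ and $w_x=0$ outside. Write $\psi_x=\psi(x/L)$ and $\eta_{xy}=\eta(y-x)$. Since $J$ is antisymmetric and divergence free, $\sum_{x,y}\eta_{xy}J_{xy}(\psi_yw_y-\psi_xw_x)=0$. That is,
$$L^{1-d}\sum_{x,y}\eta_{xy}J_{xy}\,w_x(\psi_y-\psi_x)=-L^{1-d}\sum_{x,y}\eta_{xy}J_{xy}\,\psi_y(w_y-w_x).\tag{4.11}$$
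Since $|J||h|\in L^1(\mathfrak m)$, (P3) implies
$$\mathcal R_L:=L^{-d}\sum_{x\in\Lambda_L}\sum_y\eta_{xy}|J_{xy}|\,|y-x|\min\{1,|y-x|/L\}\to0 .$$

On the right of (4.11), the pairs with $x\notin\Lambda_L$ and $\psi_y\ne0$ have $|x-y|\ge cL$. They contribute at most $CM\mathcal R_L$. By Hölder's inequality, the other pairs contribute at most
$$\Big(L^{-d}\sum_{x\in\Lambda_L}\sum_y\eta_{xy}|J_{xy}|^{p'}\Big)^{1/p'}\to(t^2\sigma(t))^{1/p'}.$$

By Taylor's formula, the left side of (4.11) differs by at most $CM\mathcal R_L$ from
$$L^{-d}\sum_xw_x\,\nabla\psi(x/L)\cdot j(x),\qquad j(x)=\sum_y\eta_{xy}J_{xy}(y-x).\tag{4.12}$$
The marks $j(x)$ have mean $t^2\sigma(t)e$ per unit volume and vanish on bounded components.

Let $g$ be continuous on $\overline O$, and replace $w_x$ in (4.12) by $\tau_M(g(x/L))$. By (P3), the new sum converges to $t^2\sigma(t)\int\tau_M(g)\,\partial_e\psi$. We bound the upper limit of the error in two parts.

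- The $K$-anchored points with $|j(x)|\le K$ contribute at most $C_K\|v-g\|_{L^1(O)}$. This is (4.6), rescaled so that $\varepsilon=1/L$.
- The remaining points contribute at most $CM$ times the mean of $|j|$ over them, per unit volume. This tends to zero as $K\to\infty$, by Lemma 4.4 and dominated convergence.

Let $g\to v$ in $L^1(O)$ and then $K\to\infty$. We find that (4.12) converges to $t^2\sigma(t)\int\tau_M(v)\,\partial_e\psi$. Letting $M\to\infty$ gives
$$t^2\sigma(t)\Big|\int\psi\,\partial_ev\Big|\le(t^2\sigma(t))^{1/p'}.$$
This holds for a dense set of directions, and $\int\psi\nabla v_L\to\int\psi\nabla v$. The lemma follows. ∎

**Proposition 4.11 (liminf inequality).** *Along a regular sequence, suppose $\mathcal E_n(f_n;X_n)$ is bounded and $\bar f_n\to f$ in $L^1_{\rm loc}(V)$. Then*
$$\int_Va|\nabla f|^p\le\liminf_n\mathcal E_n(f_n;X_n).$$

*Proof.* Fix $q\in(1,p)$. By (4.4), $\nabla\bar f_n\rightharpoonup\nabla f$ in $L^q_{\rm loc}(V)$. It suffices to bound the integral over $V'$. We will use that a weak $L^q(V')$ limit is unchanged on multiplying the sequence by indicators of sets $F_n$ with $|V'\setminus F_n|\to0$.

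*Step 1: $\lambda<\infty$.* Let $[x]$ be the center of the cube $Q_z$ containing $x$. Let $F_{n,L}$ be the set of $x\in V'$ such that, for all $g:X_n\to\mathbb R$,
$$a(x)\Big|\int\psi(y)\nabla\bar g([x]+\varepsilon Ly)\,dy\Big|^p\le\frac{1+2\delta}{(\varepsilon L)^d}\,\mathcal E_n\big(g;X_n\cap([x]+\varepsilon\Lambda_L)\big).\tag{4.13}$$
Fix $x$ and put $t=\lambda\rho(x)$. By (P1), we can couple $(X_n-[x])/\varepsilon$ with $\Pi_t$ so that they agree in $\Lambda_L$ with probability tending to one. Suppose that, in both configurations, all holes meeting $\Lambda_L$ have diameter at most $\sqrt L$. For large $L$, their hulls near $L\operatorname{supp}\psi$ then coincide, and so do their interpolants on that set.

For $u(y)=g([x]+\varepsilon y)/\varepsilon$, the right side of (4.13) is $(1+2\delta)\lambda_n^{-2}L^{-d}\mathcal D(u;\Lambda_L)$. Also $a(x)=\lambda^{-2}t^2\sigma(t)$. Lemmas 4.1 and 4.10 therefore give
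$$\lim_{L\to\infty}\limsup_{n\to\infty}\mathbb P(x\notin F_{n,L})=0.$$
Integrating in $x$, we find deterministic $L_n\to\infty$ such that $\varepsilon L_n\to0$ and $|V'\setminus F_{n,L_n}|\to0$ in probability.

Now take $g=f_n$ and $L=L_n$. As a function of $x$, the integral on the left of (4.13) is bounded in $L^q(V')$. Testing against continuous functions shows that it converges weakly to $(\int\psi)\nabla f$. A given vertex belongs to $[x]+\varepsilon\Lambda_L$ for a set of $x$ of measure at most $\varepsilon^d(L+\ell)^d$. Integrating (4.13) over $F_{n,L_n}$ and using weak lower semicontinuity, we get
$$\Big(\int\psi\Big)^p\int_{V'}a|\nabla f|^p\le(1+2\delta)\liminf_n\mathcal E_n(f_n;X_n).$$
Let $\delta\to0$ and $\int\psi\to1$.

*Step 2: $\lambda=\infty$.* Fix $k\ge2$ and divide each $Q_z$ into $k^d$ congruent cubes $P$. Call $P$ *full* if $z\in\mathcal G$ and $\#(X_n\cap P)\ge(1-1/k)n\mu(P)$. Let $F_n$ be the union of the full cubes. By Chernoff's inequality and Lemma 4.2, $|V'\setminus F_n|\to0$ in probability, and almost surely in the dense case.

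On each full cube $P$, let $\hat f_n$ be the mean of $f_n$ over $X_n\cap P$. Elsewhere let $\hat f_n=\bar f_n$. By (4.2) and (4.4), $\hat f_n-\bar f_n=O(\varepsilon)$ in $L^q_{\rm loc}(V)$. For fixed $h$, the difference quotients of $\hat f_n$ are thus bounded in $L^q(V')$, and they converge to $\nabla f\cdot h$ in distributions. Hence
$$\Delta_n(x,h):=\mathbf 1_{F_n}(x)\mathbf 1_{F_n}(x+\varepsilon h)\,\frac{\hat f_n(x+\varepsilon h)-\hat f_n(x)}{\varepsilon}\rightharpoonup\nabla f(x)\cdot h .$$
Jensen's inequality on each pair of full cubes gives
$$\mathcal E_n(f_n;X_n)\ge\Big(1-\frac1k\Big)^2\int_{|h|\le k}\eta\Big(|h|+\frac{2\sqrt d\,\ell}k\Big)\int_{V'}|\Delta_n(x,h)|^p\rho(x)\rho(x+\varepsilon h)\,dx\,dh .$$
Apply Fatou's lemma and weak lower semicontinuity, and then let $k\to\infty$. ∎

**Proposition 4.12 (recovery sequence).** *Suppose that $\lambda=\infty$ or $|\{\lambda\rho=t_c\}|=0$. For $g\in C_c^\infty(\mathbb R^d)$ there are $g_n:X_n\to\mathbb R$ with $|g_n-g|\le\varepsilon|\log\varepsilon|$ such that $\mathcal E_n(g_n;X_n)\to\mathcal E_\infty(g)$ in probability. If $\lambda=\infty$, one can take $g_n=g$. In the dense case the convergence is almost sure.*

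*Proof.* Let $\lambda<\infty$ and $\delta>0$. By Lemma 4.9, $a=0$ almost everywhere outside $U$. For each local $\phi$, the function $\Phi(\cdot,\cdot,\phi)$ is continuous. Choose a nearly optimal $\phi$ at each Lebesgue point of $a|\nabla g|^p$ and apply Vitali's covering theorem. This gives finitely many disjoint open cubes $O_k\subset\Omega$ and local functions $\phi_k$ such that
$$\int_\Omega\Phi(\lambda\rho(x),\nabla g(x),\phi^x)\rho(x)^2dx\le\mathcal E_\infty(g)+\delta,\tag{4.14}$$
where $\phi^x=\phi_k$ on $O_k$ and $\phi^x=0$ elsewhere. Set
$$g_n(x)=g(x)+\varepsilon\phi^x\big((X_n-x)/\varepsilon\big).$$
Compute $\mathbb E\,\mathcal E_n(g_n;X_n)$ by conditioning on two sample points $x$ and $x+\varepsilon h$. The integrand is bounded by $C\eta(h)(1+|h|)^p$. By (P1) and dominated convergence, the expectation tends to the left side of (4.14). Letting $\delta\to0$ slowly, we obtain $g_n$ with $|g_n-g|\le\varepsilon|\log\varepsilon|$ and
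$$\limsup_n\mathbb E\,\mathcal E_n(g_n;X_n)\le\mathcal E_\infty(g).$$
For $\lambda=\infty$, this bound holds with $g_n=g$.

By (4.1), $\bar g_n\to g$ locally uniformly. Proposition 4.11 with $V\uparrow U$, together with Lemma 3.3, shows that $(\mathcal E_\infty(g)-\mathcal E_n(g_n;X_n))_+\to0$ in probability. With the bound on the expectation, this gives convergence in $L^1(\mathbb P)$.

In the dense case, $\mathcal E_n(g;X_n)$ is a $U$-statistic up to a factor tending to one. Its kernel takes values in $[0,C\varepsilon^{-d}]$ and has bounded mean. Bernstein's inequality for $U$-statistics [H, Section 5] bounds the probability of a deviation $s\le1$ by $2e^{-cs^2\lambda_n}$, which is summable. ∎

### 4.2 Proofs of Theorem 2.1 and Corollary 2.2

*Proof of Theorem 2.1.* The claims about $\mathcal C_n$ and $A_n$ are in Lemma 4.5. For the rest we work along a regular sequence, by Lemma 3.3. It is enough to obtain the conclusion along a subsequence of any given subsequence, so we may assume $A_n=A$.

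Here $U=\Omega$, and $a$ is bounded above and below by positive constants. Choose connected open sets $V_k\subset\subset\Omega$ which contain the labeled points and increase to $\Omega$. In each case below, $\mathcal E_n(f_n)$ will be bounded. By Proposition 4.6 and a diagonal argument, we may then assume that for every $k$ the interpolants of $f_n$ built on $V_k$ converge to some $f^{(k)}$.

We will show that the $f^{(k)}$ are continuous and converge locally uniformly to the asserted limit. Convergence in $\|\cdot\|_n$ then follows from Proposition 4.6, because the points outside $\Omega'\subset\subset\Omega$ contribute at most $C\mu(\Omega\setminus\Omega')+o(1)$ to its $p$th power.

*(i)* Let $g\in C_c^\infty(\mathbb R^d)$ satisfy $g(x_i)=y_i$ for $i\in A$. Extend its recovery sequence $g_n$ by the labels. For $i\in A$, the boundedness of (4.9) gives
$$\frac{P_{n,i}(g_n)}{n\varepsilon^p}\le\frac{C|\log\varepsilon|^p}{n}\to0 .$$
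For $i\notin A$, the component of $x_i$ has diameter less than $\sqrt\varepsilon$ and contains no other label. Redefine $g_n=y_i$ on it, which removes all of its energy. By (4.8),
$$\limsup_n\mathcal E_n(f_n)\le\mathcal E_\infty(g).\tag{4.15}$$
Since $p>d$, these $g$ are dense among the functions in $W^{1,p}(\Omega)$ which satisfy the constraints indexed by $A$. Proposition 4.11 and Lemma 4.8 now give
$$\int_{V_k}a|\nabla f^{(k)}|^p\le\mathcal E_\infty(f^A),\qquad f^{(k)}(x_i)=y_i\quad(i\in A).$$
By Morrey's inequality, $(f^{(k)})$ is precompact for locally uniform convergence. Every limit point solves the constrained problem, so it equals $f^A$ by strict convexity. Thus $f^{(k)}\to f^A$. The uniform convergence on $\mathcal C_n\cap\Omega'$ follows from Lemma 4.8.

*(ii)* For smooth $g$, use the competitor which equals $g$ on $X_n$. By (4.8), Lemma 4.7 and Proposition 4.12, its energy tends to $\mathcal S_\kappa(g)$. Hence $\limsup_n\mathcal E_n(f_n)\le\min\mathcal S_\kappa$. Lemma 4.7 also applies to $f_n$, since $\varepsilon^{p-d}\to0$. With Proposition 4.11 it gives
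$$\int_{V_k}a|\nabla f^{(k)}|^p+\frac{2\|\eta\|_{L^1}}\kappa\sum_i\rho(x_i)|f^{(k)}(x_i)-y_i|^p\le\min\mathcal S_\kappa .$$
The functional $\mathcal S_\kappa$ is coercive and strictly convex. As in (i), $f^{(k)}$ converges to its minimizer.

*(iii)* We first show that $\mathcal E_n(f_n)\to0$. If $\kappa=\infty$, use a competitor which is constant on $X_n$, together with (4.8) and (4.9). Otherwise $p=d\ge2$. Points then have zero $p$-capacity, so smooth functions satisfying all the constraints can have arbitrarily small energy, and the proof of (4.15) still applies. In both cases, (4.4) shows that each $f^{(k)}$ is a constant $b_k$. Passing to a convergent subsequence of $(b_k)$ proves the first claim.

Under the additional hypotheses we have $\lambda=\kappa=\infty$. The competitor equal to $c_*$ on $X_n$ gives
$$\limsup_n\,n\varepsilon^p\mathcal E_n(f_n)\le2\|\eta\|_{L^1}\sum_i\rho(x_i)|y_i-c_*|^p.\tag{4.16}$$
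In particular $\varepsilon^{p-d}\mathcal E_n(f_n)\le C/\lambda_n\to0$.

We claim that $\bar f_n(x_i)\to b_k$ for the interpolants built on $V_k$. For $p>d$ this is part of Proposition 4.6. For $p\le d$, take a ball $B\subset\subset V_k$ centered at $x_i$. The Riesz potential estimate, (4.3) and Hölder's inequality give
$$\begin{aligned}\Big|\bar f_n(x_i)-\frac1{|B|}\int_B\bar f_n\Big|&\le C\int_B\frac{|\nabla\bar f_n(x)|}{|x-x_i|^{d-1}}\,dx\\&\le C\varepsilon^d\sum_w\frac{e_w^{1/p}D_w^d}{(\varepsilon+|c_w-x_i|)^{d-1}}\le C\,\mathcal E_n(f_n)^{1/p}Z_n^{1/p'},\end{aligned}$$
where
$$Z_n=\varepsilon^d\sum_wD_w^{dp'}(\varepsilon+|c_w-x_i|)^{(1-d)p'}.$$
The expectation of $Z_n$ is $O(\varepsilon^{d-(d-1)p'})$ if $p<d$, and $O(|\log\varepsilon|)$ if $p=d$. So $Z_n$ has these orders along regular sequences. In the dense case it has them almost surely, since $D_w=1$. The $p$th power of the bound above is therefore $O(1/\lambda_n)$ or $O(|\log\varepsilon|^{d-1}/\lambda_n)$, respectively. This proves the claim.

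Lemma 4.7, (4.8) and (4.16) now give
$$\sum_i\rho(x_i)|y_i-b_k|^p\le\sum_i\rho(x_i)|y_i-c_*|^p.$$
Hence $b_k=c_*$. ∎

*Proof of Corollary 2.2.* Sufficiency is Theorem 2.1(i) with $\lambda=\infty$.

Suppose $\lambda_n$ is bounded along a subsequence. With probability at least $(1-C\varepsilon^d)^n\ge c>0$, all labeled points are then isolated. On this event some minimizer is constant on $X_n$, whereas $f^\dagger$ is not constant.

In the remaining case, some subsequence has $\lambda=\infty$ and $\kappa>0$. If $\kappa=\infty$, the limit is constant. If $\kappa<\infty$, the limit minimizes $\mathcal S_\kappa$, and $f^\dagger$ does not. Indeed, passing to $(1-s)f^\dagger$ lowers the gradient term by an amount of order $s$ and adds a penalty $O(s^p)$. ∎

## 5 Partially Percolating Graphs

If $R<\infty$ and $\lambda\inf\rho\le t_c$, the supercritical region $U$ may be disconnected, and we have no lower bound on $a$ near its boundary. Monotonicity in $\lambda$ still identifies the limit for all but countably many $\lambda$.

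Let $p>d$ and $A\subset\{i:x_i\in U\}$. Let $U_A$ be the union of the components of $U$ which contain some $x_i$ with $i\in A$. Let $f^A$ minimize $\mathcal E_\infty$ over $W^{1,p}_{\rm loc}(U)$ subject to $f(x_i)=y_i$ for $i\in A$. A bounded minimizer exists by truncation and the direct method. It is unique on $U_A$.

**Theorem 5.1 (Limit under partial percolation).** *Assume (A1)–(A5), $p>d\ge2$, $R<\infty$ and $\rho\in C(\overline\Omega)$. There is a countable set $\mathcal N\subset(0,\infty)$ such that, whenever $n\varepsilon^d\to\lambda\in(0,\infty)\setminus\mathcal N$, formula (2.2) holds and*
$$\max_{\mathcal C_n\cap U_{A_n}\cap U'}|f_n-f^{A_n}|\to0\quad\text{for every }U'\subset\subset U,$$
*in probability and uniformly over minimizers. An empty maximum is read as zero.*

*Proof.* Let $m_A^-(\lambda)=\mathcal E_\infty(f^A)$, and let $m_A^+(\lambda)$ be the corresponding infimum over $C_c^\infty(\mathbb R^d)$. Both $U$ and $a$ increase with $\lambda$, so $m_A^-$ is nondecreasing. We claim that
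$$m_A^-(\lambda)\le m_A^+(\lambda)\le m_A^-(\lambda')\quad\text{for }\lambda'>\lambda .$$
The first inequality is clear. For the second, let $f$ be a bounded minimizer for $\lambda'$. Take a smooth cutoff $\chi$ which equals $1$ near $\{x\in\overline\Omega:\lambda\rho\ge t_c\}$ and $0$ near $\{x\in\overline\Omega:\lambda'\rho\le t_c\}$. These two compact sets are disjoint. The coefficient $\sigma(\lambda'\rho)$ has a positive lower bound on $\overline\Omega\cap\operatorname{supp}\chi$, so $\chi f\in W^{1,p}(\Omega)$. Its energy at parameter $\lambda$ is at most $m_A^-(\lambda')$. Smooth approximation proves the claim.

Let $\mathcal N$ consist of the discontinuities of the finitely many functions $m_A^-$, the numbers $t_c/\rho(x_i)$, and the values $\lambda$ with $|\{\lambda\rho=t_c\}|>0$. This set is countable.

For $\lambda\notin\mathcal N$, Lemma 4.5 gives (2.2). In particular, $A_n\subset\{i:x_i\in U\}$ with probability tending to one. Proposition 4.12 applies, and $m_A^+=m_A^-$ at $\lambda$. Along a regular subsequence with $A_n=A$, (4.15) therefore gives $\limsup_n\mathcal E_n(f_n)\le m_A^-(\lambda)$.

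Now follow the proof of Theorem 2.1(i), with open sets $V_k\subset\subset U$ increasing to $U$. The coefficient $a$ has a positive lower bound on each compact subset of $U$, so $(f^{(k)})$ is precompact for locally uniform convergence. Every limit point is a minimizer, and hence equals $f^A$ on $U_A$. Lemma 4.8 completes the proof. ∎
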